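\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}

\title{A short proof of well-posedness for the full low Mach number limit system in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two well-posedness theorems of Danchin and Liao for the low Mach number limit of the full Navier--Stokes system in $\R^d$, $d\ge2$. The first concerns temperatures close to a constant, in homogeneous critical Besov spaces. The second concerns arbitrarily large data, in nonhomogeneous ones.

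Both follow from one contraction argument. For large data, we cut each dyadic annulus into finitely many small balls. On such a ball, the heat and Stokes equations with variable coefficients reduce, up to a small error, to an ordinary differential equation in time at each point of space, and the pressure is recovered by a scalar product. We also make precise how the lifespan depends on the data.
\end{abstract}

\section{Introduction}

The slow motion of a viscous, heat-conducting ideal gas filling $\R^d$, $d\geq2$, is described by the low Mach number limit system
\begin{equation}\label{eq:mach}
\left\{\begin{array}{l}
\varrho C_p(\partial_t\vt+v\cdot\nabla\vt)-\dv(k\nabla\vt)=0,\\[.5ex]
\varrho(\partial_tv+v\cdot\nabla v)-\dv\bigl(\zeta(\nabla v+Dv)+\eta\dv v\,{\rm Id}\bigr)+\nabla\Pi=0,\\[.5ex]
\dv v=\alpha\dv(k\nabla\vt).
\end{array}\right.
\end{equation}
Here $\vt>0$ is the temperature, $v$ the velocity, $\Pi$ the pressure and $\varrho=(\alpha C_p\vt)^{-1}$ the density. The constants $\alpha$ and $C_p$ are positive. The conductivity $k>0$ and the viscosities $\zeta>0$ and $\eta$ are smooth functions of $\vt$. We write $(Dv)_{ij}=\partial_jv^i$ and $(\nabla v)_{ij}=\partial_iv^j$.

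A formal derivation of \eqref{eq:mach} may be found in Lions's book \cite{Lions}, and the limit was justified for smooth solutions by Alazard \cite{Alazard}. Embid \cite{Embid} constructed local solutions in Sobolev spaces. Well-posedness at critical regularity is due to Danchin and Liao \cite{DL}. As in the work of Abidi and Paicu \cite{AP} on nonhomogeneous incompressible fluids, they allow different Lebesgue exponents for the two unknowns. Liao \cite{Liao} obtained global large solutions under an algebraic relation between $k$ and $\zeta$. The purpose of this paper is to simplify the proof of the two theorems of \cite{DL}.

\medbreak
Those theorems are stated for the divergence-free velocity $u=v-\alpha k\nabla\vt$, in terms of which the system reads
\begin{equation}\label{eq:sys}
\left\{\begin{array}{l}
\partial_t\vt+u\cdot\nabla\vt-\dv(\kappa\nabla\vt)=A_0|\nabla\vt|^2,\\[.5ex]
\partial_tu+u\cdot\nabla u-\dv(\mu\nabla u)+\vt\nabla Q=h,\\[.5ex]
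\dv u=0,
\end{array}\right.
\end{equation}
with
$$
h=\vt\bigl(c'|\nabla\vt|^2\nabla\vt+c\,\Delta\vt\nabla\vt+c\,\nabla^2\vt\cdot\nabla\vt\bigr)+A_4\nabla u\cdot\nabla\vt+A_5Du\cdot\nabla\vt .
$$
One has $\kappa=\alpha k\vt$, $\mu=\alpha C_p\zeta\vt$ and $c=-\alpha^2k(k/\vt+2C_p\zeta')$. We only use that $\kappa,\mu,c,A_0,A_4,A_5$ are smooth functions of $\vt\in(0,\infty)$ and that $\kappa,\mu>0$. If $\Phi$ is a primitive of $c$, then
\begin{equation}\label{eq:h}
h=\vt\dv\bigl(\nabla\Phi(\vt)\otimes\nabla\vt\bigr)+A_4\nabla u\cdot\nabla\vt+A_5Du\cdot\nabla\vt .
\end{equation}

Set $\theta=\vt-1$. The invariance of \eqref{eq:sys} under $(\theta,u)\mapsto(\theta,\ell u)(\ell^2t,\ell x)$ leads to the spaces
$$
\Theta^\sigma=B^{d/p_1+\sigma}_{p_1,1},\qquad V^\sigma=B^{d/p_2-1+\sigma}_{p_2,1},
$$
the data being taken in $\Theta^0\times V^0$. We consider two settings. In the \emph{homogeneous} one, all Besov spaces are homogeneous and $Z_T=L^1_T(V^0)$. In the \emph{nonhomogeneous} one, they are nonhomogeneous and $Z_T=L^1_T(V^0\cap L^2)$. In both, we put
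$$
X_T=\widetilde C_T(\Theta^0)\cap L^1_T(\Theta^2),\qquad Y_T=\widetilde C_T(V^0)\cap L^1_T(V^2),\qquad F_T=X_T\times Y_T\times Z_T .
$$
The definitions are recalled in Section \ref{s:tools}. Intersections and products carry the sum of the norms. A \emph{solution in $F_T$} is a triple $U=(\theta,u,\nabla Q)\in F_T$ with $\vt>0$ that satisfies \eqref{eq:sys}.

The first result concerns temperatures close to a constant.

\begin{thm}\label{th:small}
In the homogeneous setting, assume that
\begin{equation}\label{eq:exp1}
1\le p_1,p_2<\infty,\qquad p_1\le2p_2,\qquad \frac1{p_1}+\frac1{p_2}>\frac1d,\qquad\Bigl|\frac1{p_1}-\frac1{p_2}\Bigr|\le\frac1d\cdotp
\end{equation}
There are $\tau,K>0$, depending only on $d,p_1,p_2$ and the coefficients, such that the following holds for all $(\theta_0,u_0)\in\Theta^0\times V^0$ with $\dv u_0=0$.
\begin{itemize}
\item If $\|\theta_0\|_{\Theta^0}\le\tau$, then for some $T\in(0,\infty]$ System \eqref{eq:sys} has a unique solution $U$ in $F_T$ with these data, and
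$$
\|\theta\|_{X_T}\le K\|\theta_0\|_{\Theta^0},\qquad\|U\|_{F_T}\le K\bigl(\|\theta_0\|_{\Theta^0}+\|u_0\|_{V^0}\bigr).
$$
The same $T$ works in a neighbourhood of the data, on which the flow map is Lipschitz with values in $F_T$.
\item If $\|\theta_0\|_{\Theta^0}+\|u_0\|_{V^0}\le\tau$, one may take $T=\infty$. The flow map is Lipschitz from this ball to $F_\infty$.
\end{itemize}
\end{thm}

The second result requires no smallness. Below, $S_n$ denotes the cut-off to frequencies $|\xi|\lesssim2^n$.

\begin{thm}\label{th:large}
In the nonhomogeneous setting, assume that
\begin{equation}\label{eq:exp2}
1<p_1\le4,\qquad2\le p_2\le4,\qquad\frac1{p_1}+\frac1{p_2}>\frac1d,\qquad\Bigl|\frac1{p_1}-\frac1{p_2}\Bigr|<\frac1d\cdotp
\end{equation}
Let the data satisfy
$$
1+\theta_0\ge m>0,\qquad\dv u_0=0,\qquad\|\theta_0\|_{\Theta^0}+\|u_0\|_{V^0}\le M
$$
for some $M>0$. Then for some $T>0$ System \eqref{eq:sys} has a unique solution $U$ in $F_T$ with these data, and
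$$
\vt\ge m,\qquad\|U\|_{F_T}\le2M .
$$
The same $T$ works in a neighbourhood of the data, on which the flow map is Lipschitz with values in $F_T$. The time $T$ depends only on $d,p_1,p_2$, the coefficients, $m$, $M$, and the rate of convergence to zero of
\begin{equation}\label{eq:tail}
e_n:=\|\theta_0-S_n\theta_0\|_{\Theta^0}+\|u_0-S_nu_0\|_{V^0}.
\end{equation}
\end{thm}

\begin{rem}
All the exponents allowed in \cite[Theorems 1.1 and 1.2]{DL} are covered. Thanks to \eqref{eq:h}, the further condition $p_1<2d$ imposed there is not needed.
\end{rem}

\begin{rem}
In \cite[Theorem 1.2]{DL}, the time $T$ is said to depend on the data only through $m$ and $M$. We do not prove that clause, and the argument of \cite{DL} does not give it either. In Section 4.2 of that paper, a frequency cut-off and the time $T$ are chosen according to the free solution, so they depend on the profile of the data.

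Read literally, the clause would imply global regularity for the three-dimensional Navier--Stokes equations. Indeed, take $d=3$, $p_1=p_2=2$, $\theta_0=0$ and a divergence-free Schwartz field $u_0$. The maximum principle gives $\theta\equiv0$, so \eqref{eq:sys} reduces to those equations. The fields $\ell u_0(\ell\,\cdot)$, $\ell\ge1$, are bounded in $B^{1/2}_{2,1}$. A common existence time $T$ for them would give, after rescaling, a solution with datum $u_0$ and $\nabla u\in L^1(0,\ell^2T;L^\infty)$ for every $\ell$.

The dependence on \eqref{eq:tail} replaces this clause. It gives a uniform time on compact sets of data, and on bounded subsets of $\Theta^\sigma\times V^\sigma$ for any $\sigma>0$, as long as $1+\theta_0\geq m$.
\end{rem}

We close with some comments on the method and its sources.
\begin{itemize}
\item The proof in \cite{DL} runs two iterative schemes. For large data, it uses $L^p$ energy estimates, a nonlinear Bernstein inequality, a family of commutator estimates, Besov estimates for the elliptic equation of the pressure, and an existence theorem from \cite{Alazard}. Of these, only one elementary commutator bound remains here. We use no result of \cite{DL}.

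\item The main simplification is Proposition \ref{p:ode}. On a small ball around a frequency $\xi_0$, the Laplacian is almost $-|\xi_0|^2$, a divergence-free field is almost orthogonal to $\xi_0$, and a gradient is almost parallel to it. The heat and Stokes equations can then be integrated pointwise, with coefficients that are merely bounded above and below. Fine frequency localization is a familiar device, and a small angle condition already occurs in the first version of the nonlinear Bernstein inequality (see \cite{D97} and the account in \cite{Li}). We have not seen it used in the present way.

\item Related linear problems have been studied since \cite{DL}. Ogawa and Shimizu \cite{OS} treat parabolic equations, and Gallagher and Moussa \cite{GM} parabolic systems on the torus. Burtea \cite{Burtea} and Xu \cite{Xu} treat Stokes systems with time-independent coefficients, by means of Besov estimates for the pressure equation. Those works have other aims, such as weaker low-frequency assumptions or long-time bounds, and we do not use them.

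\item From \cite{DL} we keep the perturbation of the free solution, the $L^2$ bound for the pressure through products in $L^4\times L^4$, and the splitting of a coefficient into a smooth part and a small part (see also \cite{D07}). The divergence form \eqref{eq:h} appears there in the derivation of the system. The cancellation \eqref{eq:cancel} below is used in other forms in \cite{DL,Burtea}. Contraction in a maximal regularity space is a standard approach to quasilinear problems; see \cite{DM} for an instance in critical Besov spaces.
\end{itemize}

Section \ref{s:tools} contains the nonlinear estimates and the fixed point argument common to both theorems. Theorem \ref{th:small} is proved in Section \ref{s:small} and Theorem \ref{th:large} in Section \ref{s:large}. The short proofs of a composition estimate and of the commutator bound are in the Appendix.

\section{Tools}\label{s:tools}

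The two settings are treated together. We take $\eps=0$ in the homogeneous one, and fix $\eps\in(0,1/2]$ in the nonhomogeneous one, so that in both cases
\begin{equation}\label{eq:eps}
d\,\Bigl|\frac1{p_1}-\frac1{p_2}\Bigr|\le1-\eps .
\end{equation}
Note that \eqref{eq:exp2} implies \eqref{eq:exp1}. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, and $A\lesssim B$ for $A\le CB$. Constants may depend on $d,p_1,p_2$ and the coefficients of the system, but never on $T$.

\subsection{Estimates in Besov spaces}

Let $\chi$ be smooth, radial, supported in $\{|\xi|\le4/3\}$ and equal to $1$ on the unit ball. Then $\varphi=\chi(\cdot/2)-\chi$ is supported in $\{1\le|\xi|\le8/3\}$. Put $\Delta_j=\varphi(2^{-j}D)$ and $S_j=\chi(2^{-j}D)$. In the homogeneous setting, $j$ runs over $\Z$. In the nonhomogeneous one, $j\ge-1$ and we redefine $\Delta_{-1}=\chi(D)$ and $S_{-1}=0$. We set
$$
\|f\|_{B^s_{p,1}}=\sum_j2^{js}\|\Delta_jf\|_p,\qquad
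\|f\|_{\widetilde L^\infty_T(B^s_{p,1})}=\sum_j2^{js}\|\Delta_jf\|_{L^\infty_T(L^p)},
$$
and $\widetilde C_T(B^s_{p,1})$ is the space of continuous $B^s_{p,1}$-valued functions for which the second norm is finite. In homogeneous spaces we also require $\|S_jf\|_\infty\to0$ as $j\to-\infty$. They are then complete for $s\le d/p$.

We use the following textbook facts \cite[Lemmas 2.1, 2.2 and 2.4]{BCD}, valid for $1\le p\le r\le\infty$.
\begin{itemize}
\item If $f$ has spectrum in $B(0,\lambda)$, then $\|\nabla^nf\|_r\lesssim\lambda^{n+d/p-d/r}\|f\|_p$ (Bernstein's inequality).
\item If $f$ has spectrum in $\{2^j\le|\xi|\le\frac832^j\}$, then $\|\nabla^nf\|_p\approx2^{jn}\|f\|_p$. Moreover $\|\cQ f\|_p\lesssim\|f\|_p$, where $\cQ=\nabla\Delta^{-1}\dv$, and for some $c_0>0$,
\begin{equation}\label{eq:heat}
\|e^{t\Delta}f\|_p\lesssim e^{-c_0t4^j}\|f\|_p .
\end{equation}
\end{itemize}
In particular $B^s_{p,1}\hookrightarrow B^{s-d/p+d/r}_{r,1}$, and $\Theta^0$ embeds in the space $C_0(\R^d)$ of continuous functions vanishing at infinity. The projector $\cQ$ is bounded on $V^0$; in the nonhomogeneous setting this uses its boundedness on $L^{p_2}$. It vanishes on divergence-free fields and fixes gradients. In the nonhomogeneous setting, since $p_1,p_2\le4$ and $d\ge2$, we also have
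\begin{equation}\label{eq:L4}
\|\nabla\theta\|_4\lesssim\|\theta\|_{\Theta^{1/2}},\quad\|\nabla^2\theta\|_4\lesssim\|\theta\|_{\Theta^{3/2}},\quad\|u\|_4\lesssim\|u\|_{V^{1/2}},\quad\|\nabla u\|_4\lesssim\|u\|_{V^{3/2}}.
\end{equation}

\begin{prop}\label{p:prod}
The spaces $\Theta^0$ and $V^1$ are algebras, and
\begin{align}
\|u\cdot\nabla\theta\|_{\Theta^0}&\lesssim\|u\|_{V^1}\|\theta\|_{\Theta^1}+\|u\|_{V^{2-\eps}}\|\theta\|_{\Theta^\eps},\label{eq:p1}\\
\|\nabla\theta\otimes\nabla\theta'\|_{V^1}&\lesssim\|\theta\|_{\Theta^\eps}\|\theta'\|_{\Theta^{2-\eps}}+\|\theta\|_{\Theta^{2-\eps}}\|\theta'\|_{\Theta^\eps},\label{eq:p2}\\
\|aw\|_{V^0}&\lesssim\|a\|_{\Theta^0}\|w\|_{V^0}.\label{eq:p3}
\end{align}
\end{prop}

\begin{proof}
As the norms are $\ell^1$ sums, it suffices to estimate the product of two blocks. Let $1/r\le1/p+1/q$, and put $f_j=2^{jd/p}\|\Delta_jf\|_p$ and $g_k=2^{kd/q}\|\Delta_kg\|_q$. Then
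\begin{equation}\label{eq:block}
2^{kd/r}\|\Delta_jf\,\Delta_kg\|_r\lesssim2^{(k-j)\gamma}f_jg_k,\qquad\gamma=\max\Bigl(0,\frac dr-\frac dq\Bigr).
\end{equation}
This follows from the H\"older and Bernstein inequalities, with the factors in $L^\infty\times L^r$ if $r\ge q$, and in $L^{d/\gamma}\times L^q$ if $r<q$.

If $j\le k$, the product has spectrum in a ball of radius $C2^k$. Its norm in $B^{d/r}_{r,1}$ is therefore controlled by the left-hand side of \eqref{eq:block}. We sum over all pairs, letting the factor of higher frequency play the role of $g$. If $g$ is measured in $L^r$, then $\gamma=0$. This gives the algebra properties and the first term of \eqref{eq:p1}. Otherwise $\gamma\le1-\eps$ by \eqref{eq:eps}, and the sum is at most
$$
\Bigl(\sum_j2^{-j(1-\eps)}f_j\Bigr)\Bigl(\sum_k2^{k(1-\eps)}g_k\Bigr).
$$
This gives the second term of \eqref{eq:p1}, and also \eqref{eq:p2}, where the condition on $r$ reads $p_1\le2p_2$.

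For \eqref{eq:p3}, put $a_j=2^{jd/p_1}\|\Delta_ja\|_{p_1}$ and $w_k=2^{kd/p_2}\|\Delta_kw\|_{p_2}$. We need
$$
\|\Delta_ja\,\Delta_kw\|_{V^0}\lesssim a_j\,2^{-k}w_k .
$$
If $|j-k|\ge2$, the product has spectrum in an annulus of size $2^{\max(j,k)}$, and we apply \eqref{eq:block} with $r=p_2$. For $j<k$ it gives the bound $2^{-k}a_jw_k$. For $j>k$ it gives $2^{-j}2^{(j-k)\gamma}a_jw_k$, with $\gamma\le1$. If $|j-k|\le1$, take $1/r=\min(1,1/p_1+1/p_2)$. Then $r\le p_2$ and $d/r-1>0$, so the norm of the product in $B^{d/r-1}_{r,1}\hookrightarrow V^0$ is at most $C2^{k(d/r-1)}\|\Delta_ja\,\Delta_kw\|_r$. We conclude by \eqref{eq:block} again.
\end{proof}

The next two statements are proved in the Appendix.

\begin{prop}\label{p:comp}
Let $F$ be smooth on $(0,\infty)$ and $0\le\sigma\le2$. Suppose that $\vt=1+\theta$ and $\vt'=1+\theta'$ are at least $m/2>0$, and that $\|\theta\|_{\Theta^0},\|\theta'\|_{\Theta^0}\le R$. Then, with $C=C(F,m,R)$,
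\begin{align*}
\|F(\vt)-F(1)\|_{\Theta^\sigma}&\le C\|\theta\|_{\Theta^\sigma},\\
\|F(\vt)-F(\vt')\|_{\Theta^\sigma}&\le C\|\theta-\theta'\|_{\Theta^\sigma}+C\|\theta-\theta'\|_\infty\bigl(\|\theta\|_{\Theta^\sigma}+\|\theta'\|_{\Theta^\sigma}\bigr).
\end{align*}
\end{prop}

\begin{prop}\label{p:com}
In the nonhomogeneous setting, let $B^s_{p,1}$ be $\Theta^0$ or $V^0$, and let $\psi$ be smooth and supported in $\{1\le|\xi|\le8/3\}$. For all $N\ge0$ and $J\ge N+2$,
$$
\sum_{j\ge J}2^{js}\bigl\|[\psi(2^{-j}D),a]w\bigr\|_p\le C_\psi\bigl(\|a-S_Na\|_{\Theta^0}+2^{N-J}\|a\|_\infty\bigr)\|w\|_{B^s_{p,1}}.
$$
\end{prop}

\subsection{The nonlinear terms}

In the homogeneous setting, let $H=V^0$. In the nonhomogeneous one, let
$$
H=\{g\in V^0:\cQ g\in L^2\},\qquad\|g\|_H=\|g\|_{V^0}+\|\cQ g\|_2 .
$$
The source terms will lie in $G_T=L^1_T(\Theta^0\times H)$, and the data in the space $\mathbb D$ of pairs $(\theta_0,u_0)\in\Theta^0\times V^0$ with $\dv u_0=0$. We write $U(0)=(\theta(0),u(0))$. Let $E_T$ be the Banach space of those $U\in F_T$ with $\dv u=0$ for which
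$$
\|U\|_T:=\|U(0)\|_{\mathbb D}+\|(\partial_t\theta,\partial_tu)\|_{L^1_T(\Theta^0\times V^0)}+\|U\|_{L^1_T(\Theta^2\times V^2\times H)}
$$
is finite. Integrating each block in time gives $\|U\|_{F_T}\le\|U\|_T$. Note also that $t\mapsto\|U\|_t$ is continuous and nondecreasing, and tends to $\|U(0)\|_{\mathbb D}$ as $t\to0$.

We need two more quantities:
\begin{align*}
|a|_T&=\|a\|_{L^\infty_T(\Theta^0)}+\|a\|_{L^1_T(\Theta^2)},\\
[U]_T&=\sup_{\eps\le\sigma\le2}\|\theta\|_{L^{2/\sigma}_T(\Theta^\sigma)}+\sup_{1/2\le\sigma\le2}\|u\|_{L^{2/\sigma}_T(V^\sigma)}+\|\nabla Q\|_{Z_T}.
\end{align*}
H\"older's inequality gives
\begin{equation}\label{eq:interp}
\|\theta\|_{L^{2/\sigma}_T(\Theta^\sigma)}\le\|\theta\|_{L^\infty_T(\Theta^0)}^{1-\sigma/2}\|\theta\|_{L^1_T(\Theta^2)}^{\sigma/2},
\end{equation}
and likewise for $u$. Hence $[U]_T\le\|U\|_{F_T}$. Moreover, $[U]_T\to0$ as $T\to0$ if $\eps>0$ or $\theta=0$.

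Given a positive function $b(t,x)$, which will serve as a reference temperature, define
\begin{align*}
\cL_bU&=\bigl(\partial_t\theta-\kappa(b)\Delta\theta,\ \ \partial_tu-\mu(b)\Delta u+b\nabla Q\bigr),\\
\cB(U)&=\bigl(-u\cdot\nabla\theta+(A_0+\kappa')|\nabla\theta|^2,\ \ -\dv(u\otimes u)+\mu'Du\cdot\nabla\theta+h\bigr).
\end{align*}
In $\cB$, the coefficients are evaluated at $\vt$ and $h$ is given by \eqref{eq:h}. For divergence-free $u$, System \eqref{eq:sys} says that $\cE(U):=\cL_\vt U-\cB(U)$ vanishes. Equivalently,
$$
\cL_bU=\cN_b(U),\qquad\text{where}\quad\cN_b(U):=(\cL_b-\cL_\vt)U+\cB(U)=\cL_bU-\cE(U).
$$
The map $\cN_b$ contains no time derivative. Its size is governed by
$$
\omega_T(U):=|\vt-b|_T+[U]_T .
$$

\begin{prop}\label{p:nl}
Let $U,U'\in F_T$ have divergence-free velocities. Suppose that $b,\vt,\vt'\ge m/2>0$ and $|b-1|_T,|\theta|_T,|\theta'|_T\le R$. Then $\cL_b$ is bounded from $E_T$ to $G_T$ and, for some $C_1=C_1(m,R)$,
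\begin{align}
\|\cN_b(U)\|_{G_T}&\le C_1\,\omega_T(U)\,[U]_T,\label{eq:nl1}\\
\|\cN_b(U)-\cN_b(U')\|_{G_T}&\le C_1\rho\,\|U-U'\|_{F_T}\quad\text{if }\ \omega_T(U),\omega_T(U')\le\rho\le1.\label{eq:nl2}
\end{align}
\end{prop}

\begin{proof}
We first claim that
\begin{equation}\label{eq:mult}
\|a\Delta\theta\|_{L^1_T(\Theta^0)}+\|a\Delta u\|_{L^1_T(H)}+\|a\nabla Q\|_{L^1_T(H)}\lesssim|a|_T[U]_T .
\end{equation}
The Besov norms are bounded by Proposition \ref{p:prod}. In the nonhomogeneous setting, we also have $\|a\nabla Q\|_2\le\|a\|_\infty\|\nabla Q\|_2$. Next, with $\Omega=Du-\nabla u$,
$$
a\Delta u^i=\sum_j\partial_j(a\Omega_{ij})-\sum_j\Omega_{ij}\partial_ja .
$$
The first field on the right is divergence-free because $\Omega$ is antisymmetric. So \eqref{eq:L4} gives
\begin{equation}\label{eq:cancel}
\|\cQ(a\Delta u)\|_2=\|\cQ(\Omega\cdot\nabla a)\|_2\lesssim\|a\|_{\Theta^{1/2}}\|u\|_{V^{3/2}},
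\end{equation}
and \eqref{eq:mult} follows by integration in time.

By Proposition \ref{p:comp}, we have $|F(\vt)-F(\vt')|_T\lesssim|\theta-\theta'|_T$ for every smooth $F$, and the same holds with $b$ or $1$ in place of $\vt'$. Together with \eqref{eq:mult}, this shows that $\cL_b$ is bounded and that $\|(\cL_b-\cL_\vt)U\|_{G_T}\lesssim|\vt-b|_T[U]_T$. It also bounds
$$
(\cL_b-\cL_\vt)U-(\cL_b-\cL_{\vt'})U'=(\cL_b-\cL_\vt)(U-U')+(\cL_{\vt'}-\cL_\vt)U'
$$
by the right-hand side of \eqref{eq:nl2}.

To treat $\cB$, consider the bilinear expressions
$$
u\cdot\nabla\theta',\quad\nabla\theta\cdot\nabla\theta'\qquad\text{and}\qquad\dv(u\otimes u'),\quad\dv(\nabla\theta\otimes\nabla\theta'),\quad\nabla u\cdot\nabla\theta',\quad Du\cdot\nabla\theta'.
$$
The first two are bounded by $C[U]_T[U']_T$ in $L^1_T(\Theta^0)$, and the other four in $L^1_T(V^0)$. Indeed, Proposition \ref{p:prod} bounds each of them at fixed time by products of norms with indices $(1,1)$ or $(\eps,2-\eps)$, the index $\eps$ falling on a temperature. As the indices add up to $2$, H\"older's inequality in time applies. In the nonhomogeneous setting, the last four obey the same bound in $L^1_T(L^2)$, by \eqref{eq:L4} with indices $(1/2,3/2)$.

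Each term of $\cB(U)$ is one of these expressions, with $U'=U$, multiplied by some $F(\vt)$. In one term, a factor $\theta$ is replaced by $\Phi(\vt)-\Phi(1)$, which obeys the same bounds by Proposition \ref{p:comp}. Multiplication by $F(\vt)$ is bounded on $\Theta^0$, $V^0$ and $L^2$, and depends on $\theta\in\Theta^0$ in a Lipschitz way. Thus $\|\cB(U)\|_{G_T}\lesssim[U]_T^2$. Changing one factor at a time, we also get
$$
\|\cB(U)-\cB(U')\|_{G_T}\lesssim\bigl([U]_T^2+[U]_T+[U']_T\bigr)\|U-U'\|_{F_T}.\qedhere
$$
\end{proof}

\subsection{The fixed point argument}

\begin{prop}\label{p:fix}
Let $b\ge m>0$ and $|b-1|_T\le R$. Assume that for every $t\in(0,T]$ the map
\begin{equation}\label{eq:iso}
E_t\to\mathbb D\times G_t,\qquad U\mapsto(U(0),\cL_bU)
\end{equation}
is invertible, with an inverse of norm at most $C_0$. Then there is $\rho=\rho(m,R,C_0)>0$ such that, with $\cM_T=\{U\in E_T:\omega_T(U)<\rho\}$, the following holds.
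\begin{enumerate}[\rm(i)]
\item Let $U_*\in E_T$ satisfy $\omega_T(U_*)<\rho/2$, and let $0<r\le\rho/4$. If $U_0\in\mathbb D$ and
$$
C_0\bigl(\|U_0-U_*(0)\|_{\mathbb D}+\|\cE(U_*)\|_{G_T}\bigr)\le r/2,
$$
then \eqref{eq:sys} has a solution $U\in\cM_T$ with $U(0)=U_0$ and $\|U-U_*\|_T\le r$.
\item Any two solutions in $\cM_T$ satisfy $\|U-U'\|_T\le2C_0\|U(0)-U'(0)\|_{\mathbb D}$.
\item A solution in $\cM_T$ is the only solution in $F_T$ with its data.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\rho\le1$ so small that $\vt\ge m/2$ on $\cM_T$ and $C_0C_1(m,R+1)\rho\le1/2$. Let $\cS$ be the inverse of \eqref{eq:iso} for $t=T$. The solutions in $\cM_T$ with data $U_0$ are the fixed points of
$$
\Psi(U)=\cS(U_0,\cN_b(U)),
$$
and $\Psi$ is $\frac12$-Lipschitz on $\cM_T$ by \eqref{eq:nl2}. The same estimate, applied to $U-U'=\cS\bigl(U(0)-U'(0),\cN_b(U)-\cN_b(U')\bigr)$, gives (ii).

Since $\omega_T$ is $2$-Lipschitz on $E_T$, the closed ball of centre $U_*$ and radius $r$ lies in $\cM_T$. Moreover,
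$$
\Psi(U_*)-U_*=\cS\bigl(U_0-U_*(0),-\cE(U_*)\bigr)
$$
has norm at most $r/2$. So $\Psi$ is a contraction of this ball, which proves (i).

For (iii), let $U\in\cM_T$ and $U'\in F_T$ be solutions with the same data. For finite $t\le T$, the positive function $\vt'$ is bounded away from zero on $[0,t]\times\R^d$, since $\theta'\in C([0,t];C_0(\R^d))$. Then $\cL_1U'=\cN_1(U')$ belongs to $G_t$ by \eqref{eq:nl1}, so $U'\in E_t$. Let $t_0\geq0$ be the supremum of the times $t$ with $\|U-U'\|_t=0$. Suppose that $t_0<T$. For $t>t_0$ close to $t_0$, continuity gives
$$
\omega_t(U')\le\omega_T(U)+2\|U-U'\|_t<\rho .
$$
Applying (ii) on $[0,t]$, we find $\|U-U'\|_t=0$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{th:small}}\label{s:small}

Here the reference temperature is $b=1$.

\subsection{The linearized equations}

The following is the classical estimate for the heat and Stokes equations. We state it in both settings.

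\begin{prop}\label{p:const}
For $b=1$, the map \eqref{eq:iso} is invertible. Its inverse is bounded uniformly for $t\in(0,\infty]$ in the homogeneous setting, and for $t\in(0,1]$ in the nonhomogeneous one.
\end{prop}

\begin{proof}
The equation $\cL_1U=(f,g)$ is equivalent to
$$
\nabla Q=\cQ g,\qquad\partial_t\theta-\kappa(1)\Delta\theta=f,\qquad\partial_tu-\mu(1)\Delta u=g-\cQ g .
$$
The two heat equations are uniquely solved by Duhamel's formula, and $u$ stays divergence-free. By \eqref{eq:heat},
$$
4^j\|\Delta_j\theta\|_{L^1_t(L^{p_1})}\lesssim\|\Delta_j\theta_0\|_{p_1}+\|\Delta_jf\|_{L^1_t(L^{p_1})}.
$$
For the nonhomogeneous block $j=-1$, this follows instead from $t\le1$. The same bound holds for $u$. We sum over $j$, and read the bounds for the time derivatives from the equations.
\end{proof}

\subsection{Well-posedness for almost constant temperatures}

Let $C_0$ and $\rho$ be given by Propositions \ref{p:const} and \ref{p:fix} with $b=1$. They do not depend on $T$. Put
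$$
r=\rho/4,\qquad\tau=\rho/(32C_0),\qquad K=2C_0 .
$$

\subsubsection*{Step 1. Existence}
If $\|(\theta_0,u_0)\|_{\mathbb D}\le\tau$, Proposition \ref{p:fix}(i) with $U_*=0$ gives a solution in $\cM_\infty$.

If only $\|\theta_0\|_{\Theta^0}\le\tau$ is assumed, take $U_*=(0,u_L,0)$ with $u_L=e^{\mu(1)t\Delta}u_0$. Both $\omega_T(U_*)=[U_*]_T$ and the norm in $G_T$ of $\cE(U_*)=(0,\dv(u_L\otimes u_L))$ tend to zero with $T$. Fix $T$ so that the first is less than $\rho/2$ and the second is at most $\tau$. Since $4C_0\tau=r/2$, Proposition \ref{p:fix}(i) gives a solution in $\cM_T$ for all data in $\mathbb D$ within distance $3\tau$ of $(0,u_0)$. These form a neighbourhood of $(\theta_0,u_0)$.

\subsubsection*{Step 2. Uniqueness, stability and bounds}
Uniqueness in $F_T$ and the Lipschitz continuity of the flow map are parts (iii) and (ii) of Proposition \ref{p:fix}. Comparing $U$ with the zero solution, which lies in $\cM_T$, gives $\|U\|_{F_T}\le K\|(\theta_0,u_0)\|_{\mathbb D}$.

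Finally, let $U'\in\cM_T$ be the solution with data $(0,u_0)$. For these data the map $\Psi$ preserves the closed subspace $\{\theta=0\}$, which contains $U_*$. Hence $\theta'=0$, and (ii) yields
$$
\|\theta\|_{X_T}\le\|U-U'\|_T\le K\|\theta_0\|_{\Theta^0}.
$$
This proves Theorem \ref{th:small}.\qed

\section{The proof of Theorem \ref{th:large}}\label{s:large}

We now work in the nonhomogeneous setting with $T\le1$, and allow constants to depend on $m$ and $M$. Note that $m\le1$, since $\theta_0$ vanishes at infinity. The reference temperature is taken from the free solution:
$$
U_L=(\theta_L,u_L,0)=\bigl(e^{\kappa(1)t\Delta}\theta_0,\ e^{\mu(1)t\Delta}u_0,\ 0\bigr),\qquad b=1+\theta_L .
$$
We have $m\le b\le\|1+\theta_0\|_\infty$, and $|b-1|_1\lesssim M$ by Proposition \ref{p:const}. Splitting the data with $S_n$ gives, for all $n\geq0$,
$$
\|(\theta_L,u_L)\|_{L^1_T(\Theta^2\times V^2)}\lesssim e_n+4^nT .
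$$
Since $\eps>0$, it follows from \eqref{eq:interp} that
\begin{equation}\label{eq:free}
[U_L]_T\to0\quad\text{as }T\to0,
\end{equation}
at a rate controlled by $M$ and the decay of $(e_n)$.

\subsection{The linearized equations}

We begin with solutions whose spectrum lies in a small ball. No regularity of the coefficients is needed for these.

\begin{prop}\label{p:ode}
Let $\Lambda\ge1$ and $1\le p<\infty$. There are $\delta\in(0,1/2)$ and $C$, depending only on $d$ and $\Lambda$, with the following property. Let $\xi_0\in\R^d$ and $\lambda=|\xi_0|>0$. Let $w\in W^{1,1}(0,T;L^p)$ and $\pi\in L^1(0,T;L^p)$ have spectrum in $B(\xi_0,\delta\lambda)$ and satisfy
\begin{equation}\label{eq:loc}
\partial_tw-a_1\Delta w+a_2\pi=g,
\end{equation}
where $a_1(t,x)$ and $a_2(t,x)$ are measurable with values in $[\Lambda^{-1},\Lambda]$. Assume either that $\pi=0$, or that $w$ and $\pi$ are (complex) vector fields with $\dv w=0$ and $\curl\pi=0$. Then
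$$
\int_0^T\bigl(\lambda^2\|w\|_p+\|\pi\|_p\bigr)\,dt\le C\Bigl(\|w(0)\|_p+\int_0^T\|g\|_p\,dt\Bigr).
$$
\end{prop}

\begin{proof}
The implicit constants below do not depend on $\delta$. If $v$ has spectrum in $B(\xi_0,\delta\lambda)$, Bernstein's inequality for $e^{-ix\cdot\xi_0}v$ gives $\|(\nabla-i\xi_0)v\|_p\lesssim\delta\lambda\|v\|_p$. With $e=\xi_0/\lambda$, we deduce
\begin{align}
\|\Delta v+\lambda^2v\|_p&\lesssim\delta\lambda^2\|v\|_p,\label{eq:f1}\\
\|e\cdot v\|_p&\lesssim\delta\|v\|_p\qquad\text{if }\dv v=0,\label{eq:f2}\\
\|v-(e\cdot v)e\|_p&\lesssim\delta\|v\|_p\qquad\text{if }\curl v=0.\label{eq:f3}
\end{align}
For the last one, replace $\partial_k$ by $i\lambda e_k$ in $\sum_ke_k(\partial_kv^l-\partial_lv^k)=0$.

Put $W=\|\partial_tw\|_p+\lambda^2\|w\|_p$. We claim that
\begin{equation}\label{eq:pi}
\|\pi\|_p\lesssim\|g\|_p+\delta W .
\end{equation}
There is nothing to prove if $\pi=0$. Otherwise, \eqref{eq:f3} gives $\|\pi\|_p\le2\|e\cdot\pi\|_p$ for small $\delta$. The scalar product of \eqref{eq:loc} with $e$ reads
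$$
a_2\,e\cdot\pi=e\cdot g-e\cdot\partial_tw+a_1\,e\cdot\Delta w,
$$
and \eqref{eq:f2}, applied to $\partial_tw$ and $\Delta w$, yields \eqref{eq:pi}.

Now write \eqref{eq:loc} as an ordinary differential equation at each point $x$:
$$
\partial_tw+a_1\lambda^2w=\widetilde g,\qquad\widetilde g:=g-a_2\pi+a_1(\Delta w+\lambda^2w).
$$
By \eqref{eq:f1} and \eqref{eq:pi}, we have $\|\widetilde g\|_p\lesssim\|g\|_p+\delta W$. Since $a_1\ge\Lambda^{-1}$,
$$
|w(t,x)|\le e^{-\lambda^2t/\Lambda}|w(0,x)|+\int_0^te^{-\lambda^2(t-s)/\Lambda}|\widetilde g(s,x)|\,ds .
$$
Take the $L^p$ norm and integrate in time. Using also $\|\partial_tw\|_p\le\Lambda\lambda^2\|w\|_p+\|\widetilde g\|_p$, we obtain
$$
\int_0^TW\,dt\lesssim\|w(0)\|_p+\int_0^T\|g\|_p\,dt+\delta\int_0^TW\,dt .
$$
For small $\delta$ the last term is absorbed. The bound for $\pi$ then follows from \eqref{eq:pi}.
\end{proof}

\begin{prop}\label{p:var}
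For $b=1+\theta_L$, there are $T_0\in(0,1]$ and $C_0$ such that, for all $t\le T_0$, the map \eqref{eq:iso} has an inverse of norm at most $C_0$. They depend on the data only through $m$, $M$ and the decay of $(e_n)$.
\end{prop}

\begin{proof}
We use the method of continuity \cite[Theorem 5.2]{GT}: if all convex combinations of two bounded operators between Banach spaces are uniformly bounded below, and one of the two is onto, then so is the other. By Proposition \ref{p:const}, it is enough to show that for $T\le T_0$, $z\in[0,1]$ and $U\in E_T$,
\begin{equation}\label{eq:apriori}
\|U\|_T\le C_0I,\qquad I:=\|U(0)\|_{\mathbb D}+\|(f,g)\|_{G_T},\qquad(f,g):=\bigl((1-z)\cL_1+z\cL_b\bigr)U .
\end{equation}
Explicitly,
\begin{equation}\label{eq:lin}
\partial_t\theta-\kappa_z\Delta\theta=f,\qquad\partial_tu-\mu_z\Delta u+b_z\nabla Q=g,
\end{equation}
where $\kappa_z=\kappa(1)+z(\kappa(b)-\kappa(1))$, and $\mu_z$ and $b_z$ are defined in the same way. These coefficients take their values in a fixed interval $[\Lambda^{-1},\Lambda]$. Put $P=\|U\|_{L^1_T(\Theta^2\times V^2\times H)}$. The equations and Propositions \ref{p:prod} and \ref{p:comp} give
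\begin{equation}\label{eq:UP}
\|U\|_T\lesssim I+P .
\end{equation}
For an integer $n\ge2$ to be chosen, write $P=P_{\rm high}+P_{\rm low}$, where $P_{\rm high}$ is the contribution of the blocks $j\ge3n$ to the Besov norms.

\smallbreak\noindent\emph{High frequencies.}
Let $\delta$ be given by Proposition \ref{p:ode}. By a partition of unity, $\varphi$ is a finite sum of smooth functions $\psi_\nu$, each supported in $\operatorname{supp}\varphi\cap B(\xi_\nu,\delta|\xi_\nu|)$ for some $\xi_\nu\in\operatorname{supp}\varphi$. Set $\Delta_{j,\nu}=\psi_\nu(2^{-j}D)$, so that $\Delta_j=\sum_\nu\Delta_{j,\nu}$ for $j\ge0$. Then
\begin{align*}
(\partial_t-\kappa_z\Delta)\Delta_{j,\nu}\theta&=\Delta_{j,\nu}f+[\Delta_{j,\nu},\kappa_z]\Delta\theta,\\
(\partial_t-\mu_z\Delta)\Delta_{j,\nu}u+b_z\Delta_{j,\nu}\nabla Q&=\Delta_{j,\nu}g+[\Delta_{j,\nu},\mu_z]\Delta u-[\Delta_{j,\nu},b_z]\nabla Q .
\end{align*}
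Both equations have the form \eqref{eq:loc}, with $\xi_0=2^j\xi_\nu$.

Up to an additive constant and the factor $z$, each coefficient has the form $a=F(b)-F(1)$. For large $n$ we have $S_nb\ge m/2$, and Proposition \ref{p:comp} gives, uniformly in time,
$$
\|F(b)-F(S_nb)\|_{\Theta^0}\lesssim e_n,\qquad\|F(S_nb)-F(1)\|_{\Theta^1}\lesssim2^n .
$$
Hence $\|a-S_{2n}a\|_{\Theta^0}\lesssim e_n+2^{-n}$.

Apply Proposition \ref{p:ode} to the two equations, with $p=p_1$ and $p=p_2$ respectively. Multiply by $2^{jd/p_1}$ and $2^{j(d/p_2-1)}$, and sum over $\nu$ and $j\ge3n$. Proposition \ref{p:com} with $N=2n$ and $J=3n$ yields
$$
P_{\rm high}\le CI+C(e_n+2^{-n})P,
$$
with $C$ independent of $n$. We fix $n$ so that $C(e_n+2^{-n})\le1/2$.

\smallbreak\noindent\emph{Low frequencies.}
Only finitely many blocks remain. Since $p_2\ge2$, Bernstein's inequality gives
$$
P_{\rm low}\le C_n\bigl(T\|U\|_T+\|\nabla Q\|_{L^1_T(L^2)}\bigr).
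$$
Applying $\cQ$ to the second equation of \eqref{eq:lin}, we get $\cQ(b_z\nabla Q)=\cQ g+\cQ(\mu_z\Delta u)$. Take the $L^2$ inner product with $\nabla Q$ and use \eqref{eq:cancel} and Proposition \ref{p:comp}. This gives
$$
\Lambda^{-1}\|\nabla Q\|_2\le\|\cQ g\|_2+C\|\theta_L\|_{\Theta^{1/2}}\|u\|_{V^{3/2}},
$$
whence $\|\nabla Q\|_{L^1_T(L^2)}\lesssim I+[U_L]_T\|U\|_T$.

\smallbreak\noindent\emph{Conclusion.}
Adding the two parts and using \eqref{eq:UP}, we arrive at
$$
P\le C_nI+\tfrac12P+C_n\bigl(T+[U_L]_T\bigr)(I+P).
$$
By \eqref{eq:free}, we may choose $T_0$ so that $C_n(T_0+[U_L]_{T_0})\le1/4$. Then $P\le(4C_n+1)I$, and \eqref{eq:apriori} follows from \eqref{eq:UP}.
\end{proof}

\subsection{Well-posedness for large data}

\subsubsection*{Step 1. Existence, uniqueness and stability}
By Proposition \ref{p:var}, Proposition \ref{p:fix} applies to $b=1+\theta_L$, with constants $C_0$ and $\rho$ independent of $T\le T_0$. Take $U_*=U_L$ and $r=\min(\rho/4,M/2)$. Since $\cL_1U_L=0$, we have $\cE(U_L)=-\cN_1(U_L)$. Using \eqref{eq:nl1} with reference temperature $1$, and the heat equations, we get
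$$
\omega_T(U_L)=[U_L]_T,\qquad\|\cE(U_L)\|_{G_T}\lesssim[U_L]_T,\qquad\|U_L\|_T\le M+C[U_L]_T .
$$
By \eqref{eq:free}, we may fix $T\le T_0$, with the dependence stated in the theorem, so that
$$
\omega_T(U_L)<\rho/2,\qquad C_0\|\cE(U_L)\|_{G_T}\le r/4,\qquad\|U_L\|_T\le3M/2 .
$$
For all data in $\mathbb D$ within distance $r/(4C_0)$ of $(\theta_0,u_0)$, Proposition \ref{p:fix} gives a solution in $\cM_T$. It is unique in $F_T$, it is a Lipschitz function of the data, and it satisfies $\|U\|_{F_T}\le\|U_L\|_T+r\le2M$.

\subsubsection*{Step 2. The lower bound on the temperature}
We have $\theta\in W^{1,1}(0,T;C_0(\R^d))$, and $\theta(t)\in\Theta^2\subset C^2$ for almost every $t$. Thus $y(t)=\inf_x\theta(t,x)$ is nonpositive and absolutely continuous. At almost every $t$ with $y(t)=0$, we have $y'(t)=0$.

At almost every $t$ with $y(t)<0$, the infimum is attained at a point $x_t$, where $\nabla\theta=0$ and $\Delta\theta\ge0$. The function $s\mapsto\theta(s,x_t)-y(s)$ has a minimum at $s=t$, so
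$$
y'(t)=\partial_t\theta(t,x_t)=\kappa\,\Delta\theta(t,x_t)\ge0 .
$$
Hence $y$ is nondecreasing and $\vt\ge m$. This proves Theorem \ref{th:large}.\qed

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{p:comp}]
We follow Meyer's telescoping argument (see \cite[Chapter 2]{BCD}). Let $G$ be smooth on $\R^l$ with $G(0)=0$, and let $f\in\Theta^0$ be $\R^l$-valued. Then, with uniform convergence,
$$
G(f)=\sum_jm_j\cdot\Delta_jf,\qquad m_j=\int_0^1\nabla G(S_jf+y\Delta_jf)\,dy .
$$
Fix an integer $N>d/p_1+2$. By Bernstein's inequality and the chain rule, $\|\nabla^im_j\|_\infty\lesssim2^{ij}$ for $i\le N$, with constants depending on $G$ and $\|f\|_\infty$. Therefore
$$
\|\Delta_k(m_j\cdot\Delta_jf)\|_{p_1}\lesssim\min\bigl(1,2^{N(j-k)}\bigr)\|\Delta_jf\|_{p_1}.
$$
As $0<d/p_1+\sigma<N$, summation over $k$ and $j$ gives $\|G(f)\|_{\Theta^\sigma}\le C(G,\|f\|_\infty)\|f\|_{\Theta^\sigma}$.

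Now modify $F$ on $(-\infty,m/2)$ so that it is smooth on $\R$. The first estimate follows by taking $G(x)=F(1+x)-F(1)$. For the second, we may assume $\theta\ne\theta'$. Take
$$
G(x_1,x_2,x_3)=x_3\int_0^1F'\bigl(1+yx_1+(1-y)x_2\bigr)\,dy,\qquad f=\Bigl(\theta,\theta',\frac{\theta-\theta'}{\|\theta-\theta'\|_\infty}\Bigr),
$$
and note that $F(\vt)-F(\vt')=\|\theta-\theta'\|_\infty\,G(f)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:com}]
Write $\psi_j=\psi(2^{-j}D)$ and $\widetilde a=a-S_Na$. For $\widetilde a$, we bound the two terms of the commutator separately. By Proposition \ref{p:prod},
$$
\sum_{j\ge J}2^{js}\|[\psi_j,\widetilde a]w\|_p\lesssim\|\widetilde aw\|_{B^s_{p,1}}+\|\widetilde a\|_\infty\|w\|_{B^s_{p,1}}\lesssim\|\widetilde a\|_{\Theta^0}\|w\|_{B^s_{p,1}}.
$$
For $j\ge N+2$, the spectrum of $S_Na$ lies in $\{|\xi|\le2^j/3\}$. So $w$ may be replaced in $[\psi_j,S_Na]w$ by $w_j=\sum_{|k-j|\le2}\Delta_kw$. With $\check\psi=\mathcal F^{-1}\psi$, we have
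$$
[\psi_j,S_Na]w_j(x)=\int2^{jd}\check\psi\bigl(2^j(x-y)\bigr)\bigl(S_Na(y)-S_Na(x)\bigr)w_j(y)\,dy .
$$
By the mean value theorem and Young's inequality, its $L^p$ norm is at most
$$
C2^{-j}\|\nabla S_Na\|_\infty\|w_j\|_p\lesssim2^{N-J}\|a\|_\infty\|w_j\|_p\qquad(j\geq J).
$$
Multiplying by $2^{js}$ and summing over $j\ge J$ completes the proof.
\end{proof}

\end{document}
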